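# A short proof of the Tan–Hayashi theorem on remaining uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Hayashi proved four bounds on the conditional Rényi entropy of a source given a universal hash of it and side information. We derive all four, over their full parameter ranges, from one lemma whose proof uses only Jensen's inequality and the variance of an i.i.d. sum. No large-deviation theorem or type counting is needed, and the error term is $O(\sqrt n)$. The same lemma gives the exact rate for Arimoto's entropy of every order above one. We also recover their results on exponents and optimal rates, except for one clause, which we show to be false and correct.

## 1. The theorem and what is new

Logarithms are natural, $x^+=\max(x,0)$, and sums of powers of probabilities run over the support. For a pair $(A,E)$ with law $P$ on a finite set $\mathcal A\times\mathcal E$, put

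$$H_\alpha(A|E)=\frac1{1-\alpha}\log\sum_eP(e)\sum_aP(a|e)^\alpha,$$

$$H^\uparrow_\alpha(A|E)=\frac\alpha{1-\alpha}\log\sum_eP(e)\Big(\sum_aP(a|e)^\alpha\Big)^{1/\alpha}.$$

The second is Arimoto's entropy, called the Gallager form in [1]. At $\alpha=1$ both mean the Shannon entropy $H=H(A|E)$. We omit the argument $(A|E)$ from now on. Also put

$$H_{1+t|1+s}=-\frac{1+s}{t}\log\sum_eP(e)\Big(\sum_aP(a|e)^{1+t}\Big)\Big(\sum_aP(a|e)^{1+s}\Big)^{-t/(1+s)}.$$

Let $(A^n,E^n)$ be i.i.d. with law $P$. Let $R\ge0$ and $M=\lfloor e^{nR}\rfloor$, so that $M\ge e^{nR}/2$. Let $f:\mathcal A^n\to\{1,\dots,M\}$ be a random map independent of the source. It is *universal* if $\Pr[f(a)=f(b)]\le1/M$ whenever $a\ne b$.

The observer sees $Y=(f(A^n),E^n,f)$. Revealing a seed for $f$, as in [1], gives the same posterior. The remaining uncertainties are

$$K_\alpha=H_\alpha(A^n|Y),\qquad K^\uparrow_\alpha=H^\uparrow_\alpha(A^n|Y).$$

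Let $G(R,s)=\limsup_n\frac1n\sup_fK_{1+s}$, with the supremum over universal $f$. Define $G^\uparrow(R,s)$ likewise.

**Theorem 1** (Tan–Hayashi [1, Theorem 2]).

$$G(R,-s)\le(H_{1-s}-R)^+\qquad(0\le s\le1),\tag{1}$$

$$G^\uparrow(R,-s)\le(H^\uparrow_{1-s}-R)^+\qquad(0\le s\le\tfrac12),\tag{2}$$

$$G(R,s)\le\max_{0\le t\le s}\tfrac ts\,(H_{1+t}-R)\qquad(s>0),\tag{3}$$

$$G^\uparrow(R,s)\le\max_{0\le t\le s}\tfrac ts\,(H_{1+t|1+s}-R)\qquad(s>0).\tag{4}$$

*The right side of (3) equals $H_{1+s}-R$ if $R\le\hat R_s:=\frac{d}{dt}(tH_{1+t})|_{t=s}$. The right side of (4) equals $H^\uparrow_{1+s}-R$ if $R\le\hat R^\uparrow_s:=\frac d{dt}(tH_{1+t|1+s})|_{t=s}$.*

**Previous work.** The only earlier proof I know is that of [1, Section V and Appendix A]. It proves four separate one-shot inequalities. For orders above one, each bound is split at a threshold into two truncated sums. These are evaluated by four applications of Cramér's theorem, two of them to unnormalized measures, and the resulting exponents are then compared. Later work such as [2, 3] finds exact exponents for a different quantity, the non-uniformity of the hash value.

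**What is new.** Section 2 is a complete proof of Theorem 1 and invokes no outside result beyond Jensen's inequality. It rests on two observations.

- All four entropies are power means of one kind of ratio: the weight of the bin divided by the weight of the true sequence. So one estimate suffices.
- The maximizer in the statement itself supplies a change of measure under which only a centred i.i.d. sum remains to be bounded. This removes the threshold, the tail estimates and the comparison of exponents.

Sections 3 and 4 give further results and are not needed for Theorem 1.

**Credit.** Applying Jensen's inequality to the collision bound is a step in [1], and appears with a mismatched decoder in [4]. The tilted-posterior expression for Arimoto's entropy is known; see [5, 6]. Exponential tilting is Cramér's classical device.

## 2. Proof of Theorem 1

For a positive random variable $V$ with finitely many values, write

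$$L_p(V)=\tfrac1p\log\mathbb E V^p,\qquad L_0(V)=\mathbb E\log V.$$

By Jensen's inequality, $L_p(V)$ is nondecreasing in $p$. For the same reason, when $p\le1$, replacing $V$ by a conditional expectation of $V$ cannot decrease $L_p$. Directly from the definition,

$$L_p(VV')=L_p(V)+L^Q_p(V'),\tag{5}$$

where $L_p^Q$ is computed under the law $Q$ with density $V^p/\mathbb EV^p$.

Let $W(a|e)$ be any conditional distribution that is positive on the support of $P$. Let $B=f^{-1}(f(A^n))$ be the bin containing the source sequence, and define

$$U_W=\frac{W^n(B|E^n)}{W^n(A^n|E^n)}.$$

We abbreviate the single-letter random variable $1/W(A|E)$ to $1/W$.

**Lemma.** *Let $p\le1$ and $g(\lambda)=\lambda\big(L_{\lambda p}(1/W)-R\big)$. There is a constant $C=C(P,W,p)$ such that, for every $n$ and every universal $f$,*

$$L_p(U_W)\le n\max_{0\le\lambda\le1}g(\lambda)+C\sqrt n.$$

*Proof.* Put $Z_i=-\log W(A_i|E_i)-R$ and $S=Z_1+\dots+Z_n$. Then $g(\lambda)=L_p(e^{\lambda Z_1})$ and $L_p(e^{\lambda S})=ng(\lambda)$. Each sequence other than $A^n$ lies in $B$ with probability at most $1/M$, so

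$$\mathbb E[U_W\mid A^n,E^n]\le1+\frac1{M\,W^n(A^n|E^n)}\le1+2e^S.$$

Hence $L_p(U_W)\le L_p(1+2e^S)$.

If $0<p\le1$, then $(1+2x)^p\le1+2x^p$ gives

$$L_p(U_W)\le\tfrac1p\log\big(1+2e^{npg(1)}\big).\tag{6}$$

This is at most $n\,g(1)^++(\log3)/p$, which suffices because $g(0)=0$.

If $p\le0$, let $\lambda$ maximize $g$ on $[0,1]$, and let $Q$ be the law with density proportional to $e^{p\lambda S}$. Under $Q$ the $Z_i$ are i.i.d., and their mean is $\mu=g'(\lambda)$. By maximality, $\mu>0$ forces $\lambda=1$, and $\mu<0$ forces $\lambda=0$. So in every case the 1-Lipschitz function $x\mapsto x^+-\lambda x$ vanishes at $n\mu$. Therefore

$$1+2e^S\le3e^{S^+}\le3\,e^{\lambda S}\,e^{|S-n\mu|}.$$

By (5), and since $L^Q_p\le L^Q_0$,

$$L_p(U_W)\le\log3+ng(\lambda)+\mathbb E_Q|S-n\mu|\le\log3+ng(\lambda)+\sqrt{n\operatorname{Var}_QZ_1}.$$

The variance is at most the maximum of $(\log W)^2$ on the support of $P$. ∎

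*Proof of Theorem 1.* Let $P_\alpha(a|e)=P(a|e)^\alpha/\sum_bP(b|e)^\alpha$. The three definitions in Section 1 read

$$H_\alpha=L_{1-\alpha}(1/P_1),\qquad H^\uparrow_\alpha=L_{(1-\alpha)/\alpha}(1/P_\alpha),\qquad H_{1+t|1+s}=L_{-t/(1+s)}(1/P_{1+s}).\tag{7}$$

The posterior of $A^n$ given $Y$ is $P^n(\cdot|E^n)$ restricted to $B$ and normalized. Its normalized $\alpha$-th power is thus $P_\alpha^n(\cdot|E^n)$ restricted to $B$ and normalized. Applying (7) to the pair $(A^n,Y)$ gives

$$K_\alpha=L_{1-\alpha}(U_{P_1}),\qquad K^\uparrow_\alpha=L_{(1-\alpha)/\alpha}(U_{P_\alpha}).$$

Now apply the Lemma with the following choices, writing $t=\lambda s$.

| Bound | $W$ | $p$ | $g(\lambda)$, by (7) |
|---|---|---|---|
| (1) | $P_1$ | $s$ | $\le\lambda(H_{1-s}-R)$ |
| (2) | $P_{1-s}$ | $s/(1-s)$ | $\le\lambda(H^\uparrow_{1-s}-R)$ |
| (3) | $P_1$ | $-s$ | $=\frac ts(H_{1+t}-R)$ |
| (4) | $P_{1+s}$ | $-s/(1+s)$ | $=\frac ts(H_{1+t\mid1+s}-R)$ |

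In each row $p\le1$ throughout the stated range of $s$. The first two rows use $L_{\lambda p}\le L_p$ for $p\ge0$. Dividing by $n$ proves (1)–(4).

Finally, for $p<0$ the function $g$ is concave, since $g''$ is $p$ times a variance. In the last two rows $g'(1)$ equals $\hat R_s-R$ and $\hat R_s^\uparrow-R$ respectively. When this is nonnegative the maximum is $g(1)$, which is the last assertion. ∎

## 3. The exact rate for Arimoto's entropy

A better choice of $W$ in the Lemma replaces (4) by an equality.

**Theorem 2.** *Let $\alpha>1$, $\rho=1-1/\alpha$, and*

$$\Phi_\alpha(R)=\max_{0\le r\le\rho}\frac r\rho\big(H^\uparrow_{1/(1-r)}-R\big).$$

*Every random map $f$ satisfies $K^\uparrow_\alpha\ge n\Phi_\alpha(R)$. Every universal $f$ satisfies $K^\uparrow_\alpha\le n\Phi_\alpha(R)+O(\sqrt n)$, uniformly in $f$.*

Matching bounds were left as future work in [1, Section VIII]. The formula is a finite-order analogue of the strong converse exponent for source coding with side information [7].

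We use the known variational formula (see [5, 6])

$$H^\uparrow_{1/(1+p)}=\min_WL_p(1/W)\qquad(p>-1).\tag{8}$$

To prove it, let $W_*=P_{1/(1+p)}$ and apply (5) with $V=1/W_*$ and $V'=W_*/W$. The law $Q$ then has $Q(a|e)=W_*(a|e)$, so

$$L_p(1/W)-L_p(1/W_*)=L_p^Q(W_*/W)\ge L^Q_{-1}(W_*/W)=-\log\mathbb E_Q[W/W_*]\ge0.$$

Together with (7), this gives (8). By (7) and (8), both entropies are nonincreasing in their order.

*Proof of the upper bound.* Apply (8) to $(A^n,Y)$, using $W^n$ restricted to $B$ and normalized. This gives $K^\uparrow_\alpha\le L_{-\rho}(U_W)$ for every $W$.

Define the differentiable function $h(\lambda)=\lambda(H^\uparrow_{1/(1-\lambda\rho)}-R)$ on $[0,1/\rho)$. Let $\lambda_*$ maximize it on $[0,1]$, so that $h(\lambda_*)=\Phi_\alpha(R)$. In the Lemma take $p=-\rho$ and $W=P_{1/(1-\lambda_*\rho)}$.

By (8), $g\ge h$ on $[0,1/\rho)$, with equality at $\lambda_*$. Hence $g'(\lambda_*)=h'(\lambda_*)$ if $\lambda_*>0$. If $\lambda_*=0$, both derivatives equal $H-R$. So $\lambda_*$ satisfies the first-order condition for maximizing the concave function $g$ on $[0,1]$. Thus $\max_{[0,1]}g=\Phi_\alpha(R)$, and the Lemma gives the bound.

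*Proof of the lower bound.* This is the chain rule argument of [8] combined with monotonicity of norms. For $e\in\mathcal E^n$, let $v_e$ be the vector $P^n(\cdot,e)$ and let $v_{e,m}$ be its restriction to $f^{-1}(m)$. By definition,

$$K^\uparrow_\alpha=\frac\alpha{1-\alpha}\log\mathbb E_f\sum_{e,m}\|v_{e,m}\|_\alpha.\tag{9}$$

For $0\le r\le\rho$ put $q=1/(1-r)\le\alpha$. By Hölder's inequality,

$$\sum_m\|v_{e,m}\|_\alpha\le\sum_m\|v_{e,m}\|_q\le M^r\|v_e\|_q.$$

Summing over $e$ gives $\rho K^\uparrow_\alpha\ge nr(H_q^\uparrow-R)$. ∎

In particular, (4) is not tight in general. At $R=H$ the true value is $\Phi_{1+s}(H)=0$. But in the fourth row of the table, $g'(0)=\mathbb E\log(P_1/P_{1+s})$, which is positive unless every $P(\cdot|e)$ is uniform on its support.

## 4. The other two theorems of Tan and Hayashi

### 4.1 Exponents

For universal $f$, inequality (6) and $\log(1+x)\le x$ give

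$$K_{1-t}\le\tfrac2t\,e^{-nt(R-H_{1-t})}\qquad(0<t\le1),$$

$$K^\uparrow_{1-t}\le\tfrac{2(1-t)}t\,e^{-n\frac t{1-t}(R-H^\uparrow_{1-t})}\qquad(0<t\le\tfrac12).$$

By monotonicity in the order, these also bound $K_{1-s}$ and $K^\uparrow_{1-s}$ respectively for $0\le s\le t$. The second also bounds $K_{1+s}$ and $K^\uparrow_{1+s}$ for every $s\ge0$, since both are at most $K_1\le K^\uparrow_{1-t}$. All these entropies are at most $n\log|\mathcal A|$, so their decay exponents are nonnegative. Optimizing over $t$ gives the four statements of [1, Theorem 4].

### 4.2 Optimal rates

The *threshold* of an entropy is the infimum of the rates at which its normalized limit is zero. It can be taken for the worst universal map or for the best arbitrary map. Apart from the clause treated in Section 4.3, [1, Theorem 3] is contained in the following three statements.

**(a)** *For $0\le\alpha\le1$, the worst-case threshold of $K_\alpha$ is at most $H_\alpha$.* This follows from (1).

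**(b)** *For $\frac12\le\alpha\le1$, both thresholds of $K_\alpha^\uparrow$ equal $H^\uparrow_\alpha$.* The upper bound follows from (2). For $\alpha<1$, convexity of $x^{1/\alpha}$ gives $\sum_m\|v_{e,m}\|_\alpha\ge M^{1-1/\alpha}\|v_e\|_\alpha$. Then (9) gives $K^\uparrow_\alpha\ge n(H^\uparrow_\alpha-R)$ for every $f$. For $\alpha=1$ this inequality follows from Shannon's chain rule.

**(c)** *For $\alpha>1$, both thresholds of $K_\alpha$ and of $K^\uparrow_\alpha$ equal $H$.* Both entropies are at most $K_1$, so (1) gives the upper bound. If $R<H$, then $\Phi_\alpha(R)>0$ because $h'(0)=H-R$. Moreover $x\le x^{1/\alpha}$ on $[0,1]$, so the definitions give $\alpha K_\alpha\ge K^\uparrow_\alpha\ge n\Phi_\alpha(R)$ for every $f$.

### 4.3 A correction for random binning

*Random binning*, called strongly universal hashing in [1], means that the values $f(a)$ are independent and uniform. The remaining clause of [1, Theorem 3] asserts that the threshold of $K_{1-s}$ for random binning is at least $H_{1-s}$ whenever $0\le s\le s_0$, for a certain $s_0>0$ depending on the source. This is false in general. The correct value follows from Theorem 2.

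**Theorem 3.** *Let $0<s<1$, $c(e)=\sum_aP(a|e)^{1-s}$, and*

$$\psi(\gamma)=\log\sum_eP(e)\,c(e)\Big(\sum_aP(a|e)^{s/\gamma}\Big)^\gamma.$$

*For random binning,*

$$\lim_n\frac{K_{1-s}}n=\frac1s\Big(\min_{s\le\gamma\le1}[\psi(\gamma)-\gamma R]\Big)^+.$$

*The threshold is therefore $\min_{s\le\gamma\le1}\psi(\gamma)/\gamma$.*

*Proof.* Summing over sequences $a$ and $e$, we have

$$e^{sK_{1-s}}=\mathbb E\,U_{P_1}^s=\sum_{a,e}P^n(e)\,P^n(a|e)^{1-s}\,\mathbb E_f\big[P^n(f^{-1}(f(a))|e)^s\big].$$

The bin $f^{-1}(f(a))$ has the same law as $\{a\}\cup f^{-1}(1)$. Monotonicity and subadditivity of $x^s$ give $\max(1,J)\le e^{sK_{1-s}}\le1+J$, where

$$J=\sum_eP^n(e)\prod_ic(e_i)\;\mathbb E_f\big[P^n(f^{-1}(1)|e)^s\big].$$

Introduce the single-letter source $\tilde P(a,e)=P(e)c(e)P(a|e)^s/\kappa$, where $\kappa$ normalizes, and mark its entropies with tildes. The $M$ bins have the same law, so (9) with $\alpha=1/s$ says

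$$J=\kappa^nM^{-1}\exp\big(-(1-s)\tilde K^\uparrow_{1/s}\big).$$

Apply Theorem 2 to $\tilde P$, with $\rho=1-s$ and $r=1-\gamma$. Since $r\tilde H^\uparrow_{1/(1-r)}=\log\kappa-\psi(\gamma)$, we get

$$\frac1n\log J\to\log\kappa-R-\max_{s\le\gamma\le1}\big[\log\kappa-\psi(\gamma)-(1-\gamma)R\big]=\min_{s\le\gamma\le1}[\psi(\gamma)-\gamma R].\qquad∎$$

For a counterexample to the clause, take $E$ constant and $A$ with law $(\frac14,\frac34)$. With $\beta=s/\gamma\in[s,1]$,

$$\psi(\gamma)/\gamma=\beta H_{1-s}+(1-\beta)H_\beta.$$

For $\max(s,1-s)<\beta<1$ we have $H_\beta<H_{1-s}$. So the threshold is strictly below $H_{1-s}$ for every $s\in(0,1)$.

The faulty step in [1] is the last exponential equality in the statement of its Lemma 4. The exponents of the two sides differ by $s$ times a relative entropy that is generally nonzero. Theorem 1 is unaffected.

## References

Numbering and the correction above refer to the arXiv text of [1].

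1. V. Y. F. Tan and M. Hayashi, *Analysis of remaining uncertainties and exponents under various conditional Rényi entropies*, arXiv:1605.09551.
2. S.-B. Li, K. Li and L. Yu, *Two-parameter Rényi information quantities with applications to privacy amplification and soft covering*, arXiv:2511.02297.
3. R. Rubboli and M. Tomamichel, *The strong converse exponent of composable randomness extraction against quantum side information*, arXiv:2601.19182.
4. M. H. Yassaee, M. R. Aref and A. Gohari, *Non-asymptotic output statistics of random binning and its applications*, arXiv:1303.0695. See also arXiv:1303.0696.
5. J. Liao, O. Kosut, L. Sankar and F. du Pin Calmon, *Tunable measures for information leakage and applications to privacy-utility tradeoffs*, arXiv:1809.09231.
6. N. Ding, M. A. Zarrabian and P. Sadeghi, *A cross entropy interpretation of Rényi entropy for α-leakage*, arXiv:2401.15202.
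7. Y. Oohama and T. S. Han, *Universal coding for the Slepian–Wolf data compression system and the strong converse theorem*, IEEE Trans. Inf. Theory 40 (1994).
8. S. Fehr and S. Berens, *On the conditional Rényi entropy*, IEEE Trans. Inf. Theory 60 (2014).
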